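\documentclass[]{iopart}
\usepackage{iopams}
\begin{document}

\title[]{Josephson Junctions as Threshold Detectors of the Full Counting
Statistics: The rate asymmetry beyond the linear regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I calculate the exponential part of the switching rate of a weakly damped
Josephson junction driven by a Markovian noise source with general Full
Counting Statistics. The asymmetry of this rate under a reversal of the
source has so far been known analytically only to linear order in the
non-Gaussian part of the noise. Here its leading term in the inverse quality
factor $1/Q$ is obtained by quadratures, to all orders in all cumulants and in
the feedback of the junction on the source. Matching upper and lower bounds on
the escape action prove that the error is $O(Q^{-2}\log^3Q)$. The linear limit
of the formula is the result of Sukhorukov and Jordan, and it lies strictly
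below the competing expression of Novotn\'y at every nonzero bias. For shot
noise at small bias the nonlinear asymmetry is found in closed form. Finally,
I show that the bias dependence of the mean exponent and of the asymmetry
determines all higher cumulants of the source, so that an underdamped junction
is in principle a detector of the whole counting statistics.
\end{abstract}

\section{Introduction}

A current-biased Josephson junction (JJ) leaves its supercurrent state at a
rate which is exponentially sensitive to the noise acting on it. Tobiska and
Nazarov \cite{Tobiska} and Pekola \cite{Pekola} suggested using this
sensitivity to measure the Full Counting Statistics (FCS) of a conductor. The
experiments \cite{Timofeev,LeMasne} work with underdamped junctions and record
the asymmetry $\Gamma_+/\Gamma_-$ of the switching rates for the two
polarities of the source. The overdamped escape problem can be solved with all
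cumulants retained \cite{Tobiska,Dykman,Baule}, but the underdamped one is not
integrable and much less is known about it.

The asymmetry linear in the third cumulant was studied by Ankerhold
\cite{Ankerhold}, by Sukhorukov and Jordan (SJ) \cite{SJ} for weak and strong
damping, and by Grabert and Urban \cite{Grabert,Urban} for any damping.
Novotn\'y \cite{Novotny} proposed a closed expression for a large quality
factor $Q$ which differs from that of SJ by about 10\%. SJ traced the
difference to a damping term dropped too early \cite{SJcomment}. Billings,
Dykman and Schwartz \cite{Billings} included all cumulants, treating the
non-Gaussian noise as a perturbation on the Gaussian escape path. Beyond
perturbation theory there are numerical solutions \cite{Novotny,Khovanov} and
the formula of SJ \cite{SJ} for the exponent at $Q=\infty$. That formula holds
for arbitrary noise, but it is the same for both polarities, because the odd
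cumulants average out over an oscillation. (For a harmonic oscillator this
suppression is worked out in Ref.~\cite{Koepke}.) Thus, to my knowledge, there
is no analytical theory of the asymmetry in the nonlinear regime. Nor is there
an answer to the question which closes Ref.~\cite{Novotny}, whether an
underdamped junction gives access to the whole FCS. This paper provides the
theory for weak damping and answers the question at the level of the rate
exponents.

Section \ref{Sec2} defines the model and states the formula for the exponent.
The formula is derived in subsection \ref{subsec21} and its error is bounded
in subsection \ref{subsec22}. In subsection \ref{subsec23} I compare it with
the earlier theories and evaluate it for a tunnel junction. Section \ref{Sec3}
deals with the reconstruction of the FCS from the rates, and section
\ref{Concl} gives a summary and the problems which remain.

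\section{Calculation of the escape exponent for a general noise source}
\label{Sec2}

I use the RCSJ model in the units of Ref.~\cite{Novotny}. The junction has
critical current $I_0$, Josephson energy $E_J$ and capacitance $C$, and time
is measured in units of the inverse plasma frequency $\omega_{p0}^{-1}$. The
phase $x$, with velocity $v$ and damping $\gamma=1/Q$, moves in the potential
$V(x)=-\cos x-sx+{\rm const}$, where $0<s<1$ is the bias. The well has its
bottom at $x_{\rm min}=\arcsin s$ and its barrier at
$x_{\rm max}=\pi-\arcsin s$. I set $V(x_{\rm min})=0$,
$V(x_{\rm max})=\Delta$ and $E=v^2/2+V(x)$. The thermal noise and the second
cumulant of the source define the effective temperature
$\theta=k_BT_{\rm eff}/E_J$.

For $\theta\ll1$ the WKB ansatz $\exp(-\Phi/\theta)$ for the probability
density gives the Hamilton-Jacobi (HJ) equation
\begin{equation}\label{HJ}
\mathcal{H}[\Phi]\equiv v\,\partial_x\Phi-V'(x)\,\partial_v\Phi
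+\gamma\,h(v,\partial_v\Phi)=0 .
\end{equation}
For an ideal current bias one has \cite{Novotny} (with $\Phi=-S$)
\begin{equation}\label{ideal}
h(v,y)=\Lambda(y)-vy,\qquad \Lambda(y)=y^2+\frac{Q}{gI_0}\tilde F(gy).
\end{equation}
Here $\tilde F$ is the cumulant generating function of the source with its
first two cumulants removed, and
$g=\sqrt{e^2/CE_J}/\theta=\hbar\omega_{p0}/2k_BT_{\rm eff}$. Feedback of the
junction voltage on the source makes the cumulants depend on $v$
\cite{SJ,Grabert}. To include it, I allow any smooth $h$ such that, for some
$\kappa>0$,
\begin{equation}\label{hyp}
h(v,0)=0,\qquad v\,h_y(v,0)\le-\kappa v^2,\qquad h_{yy}(v,y)\ge\kappa .
\end{equation}
A variable used as a subscript denotes a partial derivative. The three
conditions express normalization, friction and the presence of some Gaussian
noise. Since generating functions are convex, they hold for (\ref{ideal})
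whenever $\tilde F$ is finite and smooth on the real axis and the bath
temperature $T$ is positive. Reversing the polarity replaces $h(v,y)$ by
$h(-v,-y)$, which obeys (\ref{hyp}) as well.

The exponential part of the rate is $\Gamma\propto\exp(-A/\theta)$, where $A$
is the least action of escape \cite{FW},
\begin{equation}\label{action}
A=\inf\ \gamma\!\int\! dt\,L(v,w),\qquad L(v,w)=\sup_y\,[wy-h(v,y)]\ge0 .
\end{equation}
The infimum runs over paths $\dot x=v$, $\dot v=-V'(x)+\gamma w(t)$ of any
duration from $(x_{\rm min},0)$ to $(x_{\rm max},0)$. The boundary value
problem of Refs.~\cite{Novotny,Khovanov} consists of the Euler-Lagrange
equations of (\ref{action}). All statements below concern $A$. The limit
$Q\to\infty$ is taken at fixed $s$ and $h$. For a tunnel junction this means
increasing the shunt resistance and lowering the measured current so that
$T_{\rm eff}$ stays constant.

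To state the result, let $x_-(E)<x_+(E)$ be the turning points of the undamped
orbit with energy $0<E<\Delta$, and let $u=\sqrt{2[E-V(x)]}$ be the speed on
it. Define
\begin{eqnarray}
M(x,E,\beta)&=&\frac{h(u,\beta u)+h(-u,-\beta u)}{2u},\nonumber\\
N(x,E,\beta)&=&\frac{h(u,\beta u)-h(-u,-\beta u)}{2u}.\label{MN}
\end{eqnarray}
In the case (\ref{ideal}), $M$ contains the friction and the even cumulants
while $N$ contains the odd ones. Let $\beta(E)$ be the unique positive root of
\begin{equation}\label{beta}
\int_{x_-}^{x_+}dx\,M(x,E,\beta)=0 ,
\end{equation}
and, with the partial derivatives evaluated at $\beta=\beta(E)$, put
\begin{equation}\label{m}
m(E)=\frac{\int_{x_-}^{x_+}dx\int_x^{x_+}dx'\,
[M_\beta(x)N_E(x')-M_E(x)N_\beta(x')]}{\int_{x_-}^{x_+}dx\,M_\beta(x)} .
\end{equation}
I will prove that, {\em for every $0<s<1$ and every $h$ satisfying
(\ref{hyp}), the actions for the two polarities obey, as $Q\to\infty$,}
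\begin{eqnarray}
A_\pm&=&A_0\mp\frac{A_1}{Q}+O\!\left(\frac{\log^3Q}{Q^2}\right),
\label{main}\\
A_0&=&\int_0^\Delta dE\,\beta(E),\qquad A_1=\int_0^\Delta dE\,m(E).
\label{A01}
\end{eqnarray}
The term $A_0$ is the energy diffusion result of SJ \cite{SJ}. The term $A_1$
and the error bound are new. The exponential part of the asymmetry is thus
$\log(\Gamma_+/\Gamma_-)\simeq2A_1/Q\theta$, with no assumption that any
cumulant is small. It is linear in the odd cumulants, with a kernel which
depends nonlinearly on the even ones. A reversal of polarity leaves $M$
unchanged and flips the sign of $N$, so it suffices to treat $A=A_+$.

\subsection{Expansion of the Hamilton-Jacobi equation in the damping}
\label{subsec21}

The exact solution of (\ref{HJ}) need not be smooth, and averaging over
oscillations fails at the separatrix, which is where the escape path ends. I
therefore construct an explicit approximate solution and use it afterwards to
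bound (\ref{action}) from both sides. The use of correctors follows Evans'
perturbed test function method \cite{Evans}, and the bounds are a verification
argument of control theory \cite{Fleming}. Convergence of the leading order in
related HJ problems was proved by Ishii and Kumagai \cite{Ishii}.

From now on $\gamma$ is small and $\ell=\log(1/\gamma)$. The notation
$a\lesssim b$ means $a\le{\rm const}\cdot b$ with a constant depending only on
$s$ and $h$, and $a\asymp b$ means $a\lesssim b\lesssim a$.

First I cut the well just short of the barrier top. Let
$x_*=x_{\rm max}-\gamma^2$ and $E_*=V(x_*)$, so that
$\Delta-E_*\asymp\gamma^4$. The energy $\Delta_1=\Delta+s$ lies below the
barrier on the left of the well. Let $\Omega$ be the compact region
$x_-(\Delta_1)\le x\le x_*$, $E\le\Delta_1$. In $\Omega$ the orbit of energy
$E$ extends from $x_-(E)$ to $r(E)$, where $r=x_+(E)$ for $E\le E_*$ and
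$r=x_*$ otherwise. On this orbit $u$ and $|x-x_{\rm min}|$ are
$\lesssim\sqrt E$, and $\int_{x_-}^r u\,dx\asymp E$. The times of flight
satisfy
\begin{equation}\label{times}
t(x,E)\equiv\int_x^r\frac{dx'}{u}\ \le\ \tau(E)\equiv t(x_-,E)\lesssim\ell ,
\qquad \int_0^{\Delta_1}\!dE\,\tau\lesssim1 .
\end{equation}
The first bound holds because the logarithmic divergence of the period is cut
off at $E_*$. The last integral is half the area of $\Omega$.

For a function $f(x,v)$ on $\Omega$, and $\sigma={\rm sgn}\,v$, define
\begin{eqnarray*}
Jf&=&\int_x^{r(E)}dx'\,f\big(x',\sigma u(x',E)\big),\\
\oint f\,dx&=&\int_{x_-}^{r}dx\,[f(x,u)-f(x,-u)] .
\end{eqnarray*}
As in Ref.~\cite{SJ}, the integration is anchored at the end of the orbit
which faces the barrier. Write $\partial=v^{-1}\partial_v$ for the derivative
with respect to $E$ at fixed $x$ and $\sigma$. Suppose that $f$ vanishes at
$v=0$, that $\partial_vf$ is bounded and is continuous for $v\ne0$, and that
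$\oint f\,dx=0$ for all $E$. Then
\begin{equation}\label{J}
(v\partial_x-V'\partial_v)Jf=-vf,\qquad \partial Jf=J\partial f .
\end{equation}
There is no boundary term in the second identity, since either $f$ vanishes at
$r$ or $r$ is constant. Both $Jf$ and $J\partial f$ are continuous across
$v=0$. Indeed, they vanish at $x_+$, and their jumps at $x_-$ are
$\oint f\,dx=0$ and its derivative with respect to $E$. By (\ref{J}), $Jf$ is
therefore continuously differentiable for $E>0$.

Next, let $P(v,\beta)=h(v,\beta v)/v=\beta v\,q(v,\beta)$, so that
$P(\pm u,\beta)=N\pm M$. By (\ref{hyp}) the function $q$ is smooth, with
\[
q(v,0)=\frac{h_y(v,0)}{v}\le-\kappa,\qquad
q_\beta=\int_0^1d\xi\,\xi\,h_{yy}(v,\xi\beta v)\ge\frac\kappa2 .
\]
Hence the equation
$\oint P\,dx=\beta\int_{x_-}^r dx\,u\,[q(u,\beta)+q(-u,\beta)]=0$ has exactly
one positive root $\beta(E)$, and at this root
\begin{equation}\label{Z}
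\beta\asymp1,\qquad Z\equiv\oint P_\beta\,dx\asymp E,\qquad
\beta'=-\frac1Z\oint\frac{P_v}{v}\,dx .
\end{equation}
For $E\le E_*$ this is the root of (\ref{beta}). Note that $P$, $P_\beta$ and
$P_{\beta\beta}$ are all $O(v)$.

Now define successively
\begin{eqnarray}
f_1=P(v,\beta(E)),\qquad k=J\partial f_1,\qquad
m=\frac1Z\oint P_\beta k\,dx,\nonumber\\
k_1=k-m,\qquad f_2=P_\beta k_1 .\label{corr}
\end{eqnarray}
The choices of $\beta$ and $m$ ensure $\oint f_1dx=\oint f_2dx=0$. Let
$d=|E-\Delta|$, and let $0\le\zeta(E)\le1$ be a smooth cutoff which is $0$ for
$d\le\gamma$ and $1$ for $d\ge2\gamma$, with $|\zeta'|\lesssim1/\gamma$. The
approximate solution is
\begin{equation}\label{Phi}
\Phi=\int_0^EdE'\,(\beta-\gamma m)+\gamma\,Jf_1+\gamma^2\zeta\,Jf_2 .
\end{equation}
With $k_2=\partial(\zeta Jf_2)$, Eq.~(\ref{J}) gives the exact relations
\begin{eqnarray}
\partial_v\Phi&=&v\,(\beta+\gamma k_1+\gamma^2k_2),\label{y}\\
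\mathcal{H}[\Phi]&=&\gamma v\left[P(v,\beta+\gamma k_1+\gamma^2k_2)
-P(v,\beta)-\gamma\zeta P_\beta k_1\right].\label{res}
\end{eqnarray}

It remains to identify $m$ in (\ref{corr}) with (\ref{m}) for $E\le E_*$.
Inserting $P(\pm u,\beta)=N\pm M$ into (\ref{corr}) yields
\[
m\int M_\beta\,dx=\int\!\!\!\int_{x<x'}dx\,dx'\,
[M_\beta(x)\,\partial N(x')+N_\beta(x)\,\partial M(x')],
\]
where $\partial M=M_E+\beta'M_\beta$ and $\partial N=N_E+\beta'N_\beta$. The
two terms containing $\beta'$ add up to $\beta'\int M_\beta dx\int N_\beta dx$,
which equals $-\int M_Edx\int N_\beta dx$ by (\ref{beta}). Together with the
term $N_\beta(x)M_E(x')$ this leaves $-M_E(x)N_\beta(x')$ integrated over
$x<x'$, and (\ref{m}) follows.

\subsection{Upper and lower bounds on the action}
\label{subsec22}

To estimate the residual (\ref{res}) I need bounds on $k_1$ and $k_2$. Write
$k=G+\beta'JP_\beta$ with $G=J(P_v/v)$. Equations (\ref{times}) and (\ref{Z})
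give $|G|\lesssim\tau$, $|\beta'|\lesssim\tau/E$ and $|JP_\beta|\lesssim E$.
Therefore
\begin{equation}\label{k1}
|k|,\ |m|,\ |k_1|\ \lesssim\ \tau\ \lesssim\ \ell .
\end{equation}

The bound on $k_2$ requires one more derivative, but only for $d\ge\gamma$.
The function $b(x)=V(V-\Delta)/V'$ is smooth on
$[x_-(\Delta_1),x_{\rm max}]$ and vanishes at both extrema of $V$. From
$\partial_xu=-V'/u$ one finds
$E(E-\Delta)/u=-b\,\partial_xu+(E+V-\Delta)u/2$, and an integration by parts
gives
\begin{equation}\label{tid}
E(E-\Delta)\,t=-\big[bu\big]_x^r
+\int_x^rdx'\left(b'+\frac{E+V-\Delta}{2}\right)u .
\end{equation}
Differentiate this with respect to $E$. At the lower limit
$|b(x)|\lesssim\sqrt E$. The upper limit contributes nothing for
$E\le\Delta-\gamma$, and contributes $|b(x_*)|/u\lesssim\gamma^{3/2}$ for
$E\ge\Delta+\gamma$. For $x=x_-$ the lower boundary term in (\ref{tid}) is
absent. Hence
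\[
|\partial t|\lesssim\frac{\ell+\sqrt E/u}{Ed},\qquad
|\tau'|\lesssim\frac{\ell}{Ed},\qquad |r'|\lesssim\frac1{\sqrt{Ed}},
\]
the last bound coming from $x_+'=1/V'(x_+)$. Taylor's formula
$P_v=a_0(\beta)+a_1(\beta)v+a_2(v,\beta)v^2$, with smooth $a_j$, gives
\begin{eqnarray*}
G=\sigma a_0t+a_1(r-x)+J(va_2),\\
\oint\frac{P_v}{v}\,dx=2a_0\tau+\oint va_2\,dx .
\end{eqnarray*}
The integrands $va_2$ and $P_\beta$ vanish at $v=0$, so their integrals can be
differentiated under the integral sign, with results $\lesssim\ell$. In
particular $|Z'|,\,|\partial JP_\beta|\lesssim\ell$. Using
$|\beta'|\lesssim\ell/E$, $u\lesssim\sqrt E$ and $E,d\lesssim1$, one obtains in
turn
\[
|\partial G|\lesssim\frac{\ell^2}{u\sqrt E\,d},\qquad
|\beta''|\lesssim\frac{\ell^2}{E^2d},\qquad
|\partial k|\lesssim\frac{\ell^2}{u\sqrt E\,d}.
\]
Since $|P_\beta|\lesssim u$ and $|\partial P_\beta|\lesssim1/u+\ell/\sqrt E$,
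it follows that
\begin{equation}\label{dPk}
|\partial(P_\beta k)|\lesssim\frac\ell u+\frac{\ell^2}{\sqrt E\,d},\qquad
\int_{x_-}^rdx\,|\partial(P_\beta k)|\lesssim\frac{\ell^2}{d}.
\end{equation}
This implies $|m'|\lesssim\ell^2/Ed$. Thus $k_1$ obeys the same bounds as $k$,
and (\ref{dPk}) holds for $f_2=P_\beta k_1$ too. Together with
$|Jf_2|\lesssim\ell$ and the properties of $\zeta$ this yields
\begin{equation}\label{k2}
|k_2|\lesssim\frac{\ell^2}{d+\gamma}
\end{equation}
throughout $\Omega$. Because $k_1$ and $k_2$ are bounded, the gradient of
$\Phi$ tends to zero at the bottom of the well, and $\Phi$ is continuously
differentiable on all of $\Omega$. The shift $\gamma k_1+\gamma^2k_2$ is
uniformly small, so (\ref{y}) and a second-order Taylor expansion of
(\ref{res}) give
\begin{equation}\label{resbound}
|\partial_v\Phi|\asymp|v|,\qquad
|\mathcal{H}[\Phi]|\lesssim\gamma v^2\,\frac{\gamma^2\ell^2}{d+\gamma}.
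\end{equation}

The next step is to give the residual a definite sign. Let
\begin{equation}\label{Phistar}
\Phi_*=\Phi(x_*,0)=\int_0^{E_*}dE\,(\beta-\gamma m)
=A_0-\gamma A_1+O(\gamma^4).
\end{equation}
The last equality uses the fact that (\ref{m}) diverges at most
logarithmically at $E=\Delta$. By (\ref{times}) and (\ref{k1}),
$\Phi=\int_0^E\beta\,dE'+O(\gamma)$, so that $|\Phi-\Phi_*|\lesssim d+\gamma$.
For a sufficiently large constant $K$, Eq.~(\ref{resbound}) then implies
\begin{equation}\label{eta}
|\mathcal{H}[\Phi]|\le\frac{\gamma\kappa}{2}\,\eta(\Phi)\,(\partial_v\Phi)^2,
\qquad \eta(\phi)=\frac{K\gamma^2\ell^2}{|\phi-\Phi_*|+\gamma}\ll1 .
\end{equation}
Define $\Phi^\pm=\int_0^\Phi d\phi\,[1\pm\eta(\phi)]$. The gradient of
$\Phi^\pm$ is that of $\Phi$ multiplied by $\alpha=1\pm\eta$. With
$y=\partial_v\Phi$,
\[
\frac{\mathcal{H}[\Phi^\pm]}{\alpha}=\mathcal{H}[\Phi]
+\gamma\left[\frac{h(v,\alpha y)}{\alpha}-h(v,y)\right].
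\]
The derivative of $h(v,\alpha y)/\alpha$ with respect to $\alpha$ is
$y^2\int_0^1d\xi\,\xi\,h_{yy}(v,\xi\alpha y)\ge\kappa y^2/2$. Combined with
(\ref{eta}) this shows that
\begin{equation}\label{sign}
\mathcal{H}[\Phi^-]\le0\le\mathcal{H}[\Phi^+]\quad\mbox{in }\Omega,\qquad
\Phi^\pm(x_*,0)=\Phi_*+O(\gamma^2\ell^3).
\end{equation}

Moreover, $\Phi\ge\Phi_*$ on the boundary of $\Omega$. On the part $x=x_*$ the
terms with $J$ vanish, $E\ge E_*$, and $\beta-\gamma m>0$. On the part
$E=\Delta_1$ the difference $\Phi-\Phi_*$ is positive and of order one.

{\em Lower bound.} Along any path in $\Omega$, with $y=\partial_v\Phi^-$,
\[
\frac{d\Phi^-}{dt}=\mathcal{H}[\Phi^-]+\gamma\,[wy-h(v,y)]\le\gamma L(v,w).
\]
Every escape path starts at $\Phi^-=0$ and has to reach the boundary of
$\Omega$. As $L\ge0$ and $\Phi^-$ is an increasing function of $\Phi$, it
follows that $A\ge\Phi^-(x_*,0)$.

{\em Upper bound.} Choose the continuous force $w=h_y(v,y)$ with
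$y=\partial_v\Phi^+$. For this force $L=wy-h\ge\kappa y^2/2$, and
\begin{equation}\label{up}
\frac{d\Phi^+}{dt}=\mathcal{H}[\Phi^+]+\gamma L\ \ge\ \gamma L\ \gtrsim\
\gamma v^2 .
\end{equation}
Follow a solution backwards in time from the point $(x_*-\gamma^2,0)$, at
which $\Phi<\Phi_*$. One exists by Peano's theorem. By (\ref{up}) it stays away
from the boundary of $\Omega$, so it extends to $t\to-\infty$, and
$\int v^2dt$ is finite. Both $v$ and $\dot v$ are uniformly continuous in $t$,
hence both tend to zero. The equation of motion then gives $V'(x)\to0$, so the
path emanates from $(x_{\rm min},0)$. By (\ref{up}) its action is at most
$\Phi^+(x_*,0)$.

The ends of this path still have to be attached to the two fixed points. By
(\ref{hyp}), $L\le[w-h_y(v,0)]^2/2\kappa$. Two points within a distance
$\delta$ of the same fixed point can therefore be joined in unit time, by a
cubic polynomial $x(t)$, with $w=O(\delta/\gamma)$ and action
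$O(\delta^2/\gamma)$. This cost is arbitrarily small at the minimum and is
$O(\gamma^3)$ at the barrier top. Altogether
\[
\Phi^-(x_*,0)\le A\le\Phi^+(x_*,0)+O(\gamma^3).
\]
With (\ref{Phistar}) and (\ref{sign}) this proves (\ref{main}).

\subsection{Comparison with the linear theories and the case of shot noise}
\label{subsec23}

Consider (\ref{ideal}) with $\Lambda(y)=\sum_{n\ge2}\Lambda_ny^n$, and denote
by $\langle\cdots\rangle$ the average over $[x_-,x_+]$ with the weight
$u\,dx$. To first order in the third cumulant, Eq.~(\ref{m}) is evaluated with
$\beta=1$, $M_\beta=u$, $M_E=0$ and $N=\Lambda_3u^2$. This gives
$A_1=6\Lambda_3D_1(s)$ with
$D_1=\frac13\int_0^\Delta dE\,(x_+-\langle x\rangle)$, which is Eq.~(11b) of SJ
\cite{SJ}. Feedback terms $c\,vy^2+c'v^2y$ in $h$ replace $\Lambda_3$ by
$\Lambda_3+c+c'$, in agreement with their total third cumulant. Splitting off
the elementary integral of $x_+-x_{\rm min}$ one finds
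\begin{equation}\label{D1}
\fl D_1(s)=\frac23\arccos s\left[\sqrt{1-s^2}-s\arccos s\right]
-\frac13\int_0^\Delta dE\,\big(\langle x\rangle-x_{\rm min}\big).
\end{equation}
The first term is the expression of Ref.~\cite{Novotny}. For $\xi>0$ one has
$V(x_{\rm min}+\xi)-V(x_{\rm min}-\xi)=2s(\sin\xi-\xi)<0$, so that
$\langle x\rangle>x_{\rm min}$. That expression is therefore too large for
every $0<s<1$, which confirms the conclusion of Ref.~\cite{SJcomment}. The
undamped equation solved in Ref.~\cite{Novotny} leaves a function of the
energy undetermined. This function is fixed only at the next order in
$\gamma$, by the condition $\oint f_2\,dx=0$.

The full nonlinear formula simplifies at small bias. At $s=0$ the well is
symmetric, and each ordered double integral in (\ref{m}) is half the product
of two single integrals. Using $\beta'=-\int M_Edx/\int M_\beta dx$ one gets
$m=\frac12\frac{d}{dE}\int N\,dx$, and therefore
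\begin{equation}\label{s0}
\lim_{s\to0}A_1=\int_0^\pi dx\,N\big(x,\Delta,\beta(\Delta)\big),\qquad
u=2\cos\frac x2 .
\end{equation}
The limit may be taken under the energy integral by generalized dominated
convergence. Indeed, $|m|$ is bounded, uniformly in $s$, by a multiple of the
period, whose integral is the phase space area of the well and is continuous
in $s$.

For a tunnel junction $\tilde F$ is Poissonian and
\[
\Lambda(y)=(1-\nu)y^2+\frac{2\nu}{g^2}\left[\exp(gy)-1-gy\right],
\]
where $\nu=1-T/T_{\rm eff}$ is the share of the shot noise in the effective
temperature. Put $z=2g\beta(\Delta)$ and $x=2\varphi$. The integrals of
$\cosh(z\cos\varphi)$ and $\sinh(z\cos\varphi)$ over $0<\varphi<\pi/2$ are
$\pi/2$ times the modified Bessel function ${\sf I}_0(z)$ and the modified
Struve function ${\sf L}_0(z)$, respectively. Equations (\ref{s0}) and
(\ref{beta}) thus become
\begin{eqnarray}
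\lim_{s\to0}A_1=\frac{\pi\nu}{g^2}\int_0^zdz'\,[{\sf I}_0(z')-1],
\label{poisson}\\
g=\frac{(1-\nu)z}{2}+\frac{\pi\nu}{2z}\int_0^zdz'\,{\sf L}_0(z') .\nonumber
\end{eqnarray}
This is an explicit parametric solution for any strength $g$ of the kicks. For
small $g$ one has $z=2g\,[1-2\nu g^2/9+O(g^4)]$ and
\begin{equation}\label{series}
\lim_{s\to0}A_1=\frac{2\pi\nu g}{3}
\left[1+\left(\frac3{20}-\frac{2\nu}{3}\right)g^2+O(g^4)\right].
\end{equation}
Since $\Lambda_3=\nu g/3$, the leading term is the known value $D_1(0)=\pi/3$.
The coefficient $3/20$ is due to the fifth cumulant. The coefficient $-2\nu/3$
is due to the product of the third and fourth cumulants, and no theory linear
in $\tilde F$ contains it. For $\nu>9/40$ such a theory therefore gives the
wrong sign for the first correction to the third-cumulant result. At large $g$
the linearization, which amounts to $z=2g$ in (\ref{poisson}), grows
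exponentially. The full result has $z\sim\log g$ and decays as $2\log g/g$.

\section{Reconstruction of the counting statistics from the rates}
\label{Sec3}

By (\ref{main}), the mean and the difference of the two exponents at large $Q$
yield the functions $A_0(s)$ and $A_1(s)$. Consider the ideal bias
(\ref{ideal}), with $\Lambda$ real analytic and independent of $s$. I now
regard $\theta$ as a fixed reference scale, so that $\Lambda_2>0$, i.e.\ the
effective temperature, is among the unknowns. I will show that {\em the values
of $A_0$ and $A_1$ on any open interval of the bias determine $\Lambda$
uniquely}. They thus determine $T_{\rm eff}$ and all the cumulants from the
third one on.

The first step is to show that $A_0$ and $A_1$ are analytic for $0<s<1$. Let
$U(X)=X^2(3-2X)$ on $[-\frac12,1]$. Define the increasing map $x=\psi_s(X)$
onto $[x_-(\Delta),x_{\rm max}]$ by $V(\psi_s(X))=\Delta(s)\,U(X)$. It is
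jointly analytic in $s$ and $X$, with $\psi_s'>0$. Away from the extrema this
is the implicit function theorem. At an extremum the same theorem applies
after subtracting the extremal value and taking the signed square root of both
sides. With $E=\Delta\hat E$ one has $u=\sqrt\Delta\,\hat u$ and
$dx=\psi_s'\,dX$, where $\hat u=\sqrt{2(\hat E-U)}$ and the limits of
integration no longer depend on $s$.

Equation (\ref{beta}) now states that the function
$\psi_s'\,[q(\sqrt\Delta\,\hat u,\beta)+q(-\sqrt\Delta\,\hat u,\beta)]$ has
zero mean with respect to the normalized weight $\hat u\,dX$. Fix a real
$s_0$. This mean is holomorphic and bounded for complex $(s,\beta)$ near the
real root, and its $\beta$-derivative at the root is bounded below, both
uniformly in $0<\hat E<1$. Hence $\beta$ continues holomorphically to a disc
around $s_0$ which does not depend on $\hat E$. On a possibly smaller disc the
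denominator of (\ref{m}) has modulus $\gtrsim\int\hat u\,dX$, and so
$|m|\lesssim\int dX/\hat u$. This bound is integrable in $\hat E$, and both
integrals (\ref{A01}) are holomorphic on the disc. Their values on an interval
therefore fix them for all $0<s<1$.

The second step reads off the cumulants one by one from the behavior of these
functions as $s\to1$, where $\Delta\to0$. Equation (\ref{beta}) takes the form
\begin{equation}\label{betaseries}
\Lambda_2\beta+\sum_{j\ge2}\Lambda_{2j}\,\beta^{2j-1}
\langle u^{2j-2}\rangle=1 .
\end{equation}
Since $\beta$ is bounded and $u^2\le2\Delta$, it gives
$\beta=1/\Lambda_2+O(\Delta)$, and so $\Lambda_2=\lim_{s\to1}\Delta/A_0$.
Suppose that the even coefficients below $\Lambda_{2j}$ are known. Let
$A_0^{<}$ be calculated from the root near $1/\Lambda_2$ of (\ref{betaseries})
with only those coefficients kept. Subtracting the two equations shows that
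the roots differ by
$-[\Lambda_{2j}\Lambda_2^{-2j}+O(\Delta)]\langle u^{2j-2}\rangle$. Hence
\begin{equation}\label{even}
\Lambda_{2j}=-\Lambda_2^{2j}\lim_{s\to1}\frac{A_0-A_0^{<}}{B_{2j}},\qquad
B_{2j}=\int_0^\Delta dE\,\langle u^{2j-2}\rangle>0 .
\end{equation}
This determines the even part of $\Lambda$, and with it $M$ and $\beta$.

Now $A_1$ is a known linear functional of the odd part. Suppose that the odd
coefficients below $\Lambda_{2j+1}$ are known, and let $A_1^{<}$ be their
contribution. The remainder is given by (\ref{m}) with
\begin{eqnarray*}
M_\beta=u\,[1+O(\Delta)],\qquad M_E=O(\Delta)/u,\qquad N_\beta=O(u^{2j}),\\
N_E=2j\,u^{2j-2}\left[\Lambda_{2j+1}\Lambda_2^{-2j-1}+O(\Delta)\right].
\end{eqnarray*}
The term $M_\beta N_E$ contributes
$[\Lambda_{2j+1}\Lambda_2^{-2j-1}+O(\Delta)]B_{2j+1}$, where
\[
B_{2j+1}=2j\int_0^\Delta dE\,\Big\langle\int_x^{x_+}dx'\,u^{2j-2}\Big\rangle>0 .
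\]
The rescaled well tends to the cubic $U$ as $s\to1$, so $B_{2j+1}$ is of the
exact order $\Delta^j(x_{\rm max}-x_{\rm min})$. The contribution of the term
$M_EN_\beta$ is at most of the order of $\Delta^{j+1/2}$ times the phase space
area of the well. That area is of the order
$\Delta^{1/2}(x_{\rm max}-x_{\rm min})$, so this contribution is
$O(\Delta)B_{2j+1}$. Consequently
\begin{equation}\label{odd}
\Lambda_{2j+1}=\Lambda_2^{2j+1}\lim_{s\to1}\frac{A_1-A_1^{<}}{B_{2j+1}} .
\end{equation}
By induction all Taylor coefficients are determined, and analyticity then
fixes $\Lambda$. The limit $s\to1$ is taken only in the analytically continued
functions. The data may come from a range of bias in which the junction is
well underdamped.

This is a uniqueness statement, and it does not make the measurement easy. The
inversion is ill conditioned, and for a tunnel junction the $n$th cumulant
enters with the weight $2\nu g^{n-2}/n!$. The classical model requires
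$\hbar\omega_{p0}$ not to exceed $k_BT_{\rm eff}$ appreciably. For
single-electron transfers $g$ is then small and the third cumulant dominates
the asymmetry, as stressed in Refs.~\cite{SJ,Grabert}. A source which
transfers charge in large bunches is more favorable, since the bunch size
multiplies $g$. Also, the result concerns the exponents only. Simulations
\cite{Khovanov} show that the prefactor affects the asymmetry when the shot
noise dominates. The exponents must then be extracted as in that work, from
the slope of $\log\Gamma_\pm$ against $1/\theta$ at fixed $h$.

\section{Conclusions}
\label{Concl}

I have calculated the escape exponent of an underdamped Josephson junction
through first order in $1/Q$ for a general Markovian source, including
feedback, and have bounded the remainder. The resulting asymmetry,
Eqs.~(\ref{m})--(\ref{A01}), contains the third-cumulant theory as its linear
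limit. For shot noise at small bias it reduces to the closed form
(\ref{poisson}), whose first correction to the third-cumulant result already
lies outside linear response. The bias dependence of the two exponents fixes
the effective temperature and all higher cumulants. Weak damping thus reduces
the signal of the odd cumulants by a factor $1/Q$ but loses no information
about them.

Several problems remain. The constant in the error bound (\ref{main}) has not
been evaluated and is not claimed to be uniform as $s\to0$ or $s\to1$, so the
accuracy at a particular moderate $Q$ is not established here. The power of
the logarithm may not be optimal. The prefactor of the underdamped
non-equilibrium rate has not been calculated. Finally, a stability analysis of
the inversion is needed to decide how many cumulants can be recovered from
data of a given precision.

\section*{References}
\begin{thebibliography}{99}
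\bibitem{Tobiska} Tobiska J and Nazarov Yu V 2004 {\it Phys. Rev. Lett.}
{\bf 93} 106801
\bibitem{Pekola} Pekola J P 2004 {\it Phys. Rev. Lett.} {\bf 93} 206601
\bibitem{Timofeev} Timofeev A V, Meschke M, Peltonen J T, Heikkil\"a T T and
Pekola J P 2007 {\it Phys. Rev. Lett.} {\bf 98} 207001
\bibitem{LeMasne} Le Masne Q, Pothier H, Birge N O, Urbina C and Esteve D 2009
{\it Phys. Rev. Lett.} {\bf 102} 067002
\bibitem{Dykman} Dykman M I 2010 Poisson-noise induced escape from a
metastable state, arXiv:1001.3616
\bibitem{Baule} Baule A and Sollich P, Exponential increase of transition
rates in metastable systems driven by non-Gaussian noise, arXiv:1501.00374
\bibitem{Ankerhold} Ankerhold J 2007 {\it Phys. Rev. Lett.} {\bf 98} 036601
\bibitem{SJ} Sukhorukov E V and Jordan A N 2007 {\it Phys. Rev. Lett.}
{\bf 98} 136803 (equation numbers refer to arXiv:cond-mat/0611783)
\bibitem{Grabert} Grabert H 2008 {\it Phys. Rev.} B {\bf 77} 205315
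\bibitem{Urban} Urban D F and Grabert H 2008 Feedback and rate asymmetry of
the Josephson junction noise detector, arXiv:0810.2938
\bibitem{Novotny} Novotn\'y T 2008 Josephson junctions as threshold detectors
of the full counting statistics: open issues, arXiv:0807.0387
\bibitem{SJcomment} Sukhorukov E V and Jordan A N 2008 Decay of a metastable
state activated by non-Gaussian noise: a critical review of the generalized
Kramers problem, arXiv:0807.2675
\bibitem{Billings} Billings L, Dykman M I and Schwartz I B 2008
{\it Phys. Rev.} E {\bf 78} 051122
\bibitem{Khovanov} Khovanov I A and Khovanova N A 2014 Numerical simulations
versus theoretical predictions for a non-Gaussian noise induced escape problem
in application to full counting statistics, arXiv:1402.6226
\bibitem{Koepke} K\"opke M and Ankerhold J 2013 Linear dynamics subject to
thermal fluctuations and non-Gaussian noise: from classical to quantum,
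arXiv:1301.1234
\bibitem{FW} Freidlin M I and Wentzell A D 1998 {\it Random Perturbations of
Dynamical Systems} 2nd edn (New York: Springer)
\bibitem{Evans} Evans L C 1989 {\it Proc. R. Soc. Edinburgh} A {\bf 111} 359
\bibitem{Fleming} Fleming W H and Soner H M 2006 {\it Controlled Markov
Processes and Viscosity Solutions} 2nd edn (New York: Springer)
\bibitem{Ishii} Ishii H and Kumagai T 2019 Averaging of Hamilton-Jacobi
equations over Hamiltonian flows, arXiv:1912.09153
\end{thebibliography}

\end{document}
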